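\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}

\title[Weitzenb\"ock derivations of arbitrary nilpotency]{A subquadratic
degree bound for Weitzenb\"ock derivations of arbitrary nilpotency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13N15; 13A50}
\keywords{Weitzenb\"ock derivations; algebra of constants; covariants of
binary forms; degree bounds}

\begin{document}

\begin{abstract}
Let $\Delta$ be a Weitzenb\"ock derivation of a polynomial ring $R$ in
characteristic $0$, with any number of Jordan blocks, each of size at most
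$n+1$. For $n=2$ Wehlau listed generators for the algebra of constants
$R^\Delta$, all of degree at most $3$. For general $n$, work of Jordan from
1876 and 1879 gives generators of degree less than $n^6$. We show that
$R^\Delta$ is generated by explicit constants of degree $O(n^\gamma)$, where
$\gamma=\log 2/\log(3/2)<1.71$. We also prove the bound
$(n+1)(2n+1)(4n+3)/3$, which is smaller than Jordan's for every $n\ge2$.
Both bounds hold for the invariants and covariants of any system of binary
forms of degree at most $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $K$ of characteristic zero and a polynomial ring $R$ over $K$ in
finitely many variables, graded by total degree. A nilpotent endomorphism of
the space of linear forms extends uniquely to a derivation $\Delta$ of $R$.
Such a derivation is a \emph{Weitzenb\"ock derivation}, and its kernel
$R^\Delta$ is its \emph{algebra of constants}. This algebra is finitely
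generated. We ask how large the degrees of its generators can be when the
Jordan blocks of $\Delta$ have size at most $n+1$.

For $n=1$, Nowicki \cite{N} proposed generators of degrees $1$ and $2$, and
his conjecture was proved in \cite{Kh,DM,Ku}. For $n=2$, Wehlau \cite{W} gave
a minimal generating set, in degrees at most $3$. His proof attaches constants
to paths in a representation graph, and he observed that these paths become
too varied to handle once larger blocks occur.

The question can be translated into classical invariant theory. Roberts's
isomorphism \cite[Ch.~15]{P} identifies $R^\Delta$ with the algebra of
covariants of a system of binary forms, where a block of size $m+1$
corresponds to a form of degree $m$. Systems of cubics and of quartics were
studied classically; see \cite{GY,S}. For general $n\ge2$, Jordan \cite{J1,J2}
proved that the covariants are generated in degree less than $n^6$ and order
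less than $2n^2$. Modern accounts are \cite{DK,KW}. Grace and Young give a
bound of about $n\log_2 n$ for the order (see \cite{GY} and
\cite[\S2.1]{LO}). For the degree, Jordan's bound is the best that we know of
in the literature. Derksen's bound for general reductive groups \cite{D}
involves the dimension of the representation and does not improve on it.

In this paper we lower the exponent from $6$ to less than $1.71$. The argument
is mostly combinatorial, and several of its ingredients are old. Writing
invariants as graphs goes back to Sylvester, Clifford and Kempe; see
\cite{HMSV}. The operation that we call fusion is transvection, and
Lemma~\ref{split} is a form of Gordan's series. Induction by passing to
covariants of smaller order is the method of Gordan and Jordan. The walk in
\S\ref{walks} imitates the usual way of bounding minimal zero-sum sequences of
integers \cite{L,DGS}, with Razmyslov's theorem on traces \cite{Ra} in place
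of the pigeonhole principle. The main new steps are Propositions~\ref{modp}
and~\ref{enlarge}.

\section{Main Theorem}

Choose variables $\xi_{\beta,0},\dots,\xi_{\beta,n_\beta}$ for each Jordan
block $\beta$, so that $\Delta\xi_{\beta,0}=0$ and
$\Delta\xi_{\beta,i}=\xi_{\beta,i-1}$ for $i\ge1$. A \emph{diagram} $D$ is a
finite nonempty directed multigraph without loops, in which each vertex $a$ is
labelled by a block $\beta(a)$ and has valence at most $n_{\beta(a)}$. Labels
may repeat. Expand the product $\prod(z_a-z_b)$ over the edges $a\to b$ of
$D$, and apply the linear map
$$\prod_a z_a^{i_a}\longmapsto\prod_a i_a!\,\xi_{\beta(a),i_a},$$
where $a$ runs over all the vertices. Call the result $f_D$. This map carries
the operator $\sum_a\partial/\partial z_a$ to $\Delta$, so $f_D\in R^\Delta$.
The degree of $f_D$ is the number $\deg D$ of vertices. The \emph{order}
$\ord D$ is $\sum_a n_{\beta(a)}$ minus twice the number of edges. Put
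$$\gamma=\frac{\log2}{\log(3/2)}=1.7095\ldots,\qquad
\tau(n)=\sum_{N=1}^{2n+1}N^2=\frac{(n+1)(2n+1)(4n+3)}{3}.$$

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $c_0$ with the following property. Let $n\ge1$
and let $\Delta$ be a Weitzenb\"ock derivation whose Jordan blocks have size
at most $n+1$. Then the $K$-algebra $R^\Delta$ is generated by the constants
$f_D$, where $D$ is connected and
$$\deg D+\ord D\le\min\{c_0\,n^{\gamma},\ \tau(n)\}.$$
\end{theorem}

Roberts's isomorphism gives the following consequence.

\begin{corollary}
The algebras of invariants and of covariants of any system of binary forms of
degree at most $n$ are generated in degree at most
$\min\{c_0n^\gamma,\tau(n)\}$.
\end{corollary}

\begin{remark}
We have $\tau(n)<n^6$ for all $n\ge2$. The generating set in
Theorem~\ref{main} is not minimal. For $n=2$, the minimal generators of
\cite{W} are, up to scalars, the $f_D$ for which $D$ is a vertex, an edge, a
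double edge or a triangle.
\end{remark}

Here is the plan of the proof. A generator of high degree gives a linear
functional on graphs that vanishes on all disconnected graphs. We call this a
\emph{state}. Fusing several vertices into one produces new states. A set of
vertices is \emph{coherent} if the state vanishes on every graph with an edge
inside that set. The set of all vertices cannot be coherent. So it is enough
to show that every sufficiently large set of vertices of valence at most $s$
can be fused into a coherent set.

We try to fuse some of these vertices in pairs, so that the valences drop to
about $2s/3$. If this succeeds often enough, induction supplies a coherent set
with about $s^{3/2}$ members. If not, a reduction modulo a prime close to
$2/3$ of the valence supplies one. A coherent set of this size can then be
extended over all the remaining vertices with a loss of only $O(s)$. Thus
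doubling the number of vertices pays for a factor $2/3$ in the valence, which
accounts for $\gamma$.

\section{Graphs, States and Fusion}

We work over $\Q$. Let $\Omega$ be a finite set of vertices, where each
$a\in\Omega$ has an \emph{order} $n_a\ge0$ and two variables $x_a,y_a$. Put
$[ab]=x_ay_b-y_ax_b$. A \emph{graph} is a directed multigraph on $\Omega$
without loops, in which each $a$ has valence exactly $n_a$. We identify it
with the product of the brackets $[ab]$ over its edges. Directions affect only
the sign and are ignored when edges are counted. By the first fundamental
theorem, the graphs span the $\SL_2$-invariants of multidegree $(n_a)$. We use
the Pl\"ucker relation in the two forms
\begin{align}
[ac][bd]-[bc][ad]&=[ab][cd],\label{pl1}\\
[hb][ac]-[ha][bc]&=[ab][hc].\label{pl2}
\end{align}

Let $\varphi$ be a linear functional on the span of the graphs. A graph
$\Gamma$ is \emph{live} if $\varphi(\Gamma)\ne0$. We call $\varphi$ a
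\emph{state} if $|\Omega|\ge2$, $\varphi\ne0$, and every live graph is
connected. All orders in a state are positive.

Let $S\subseteq\Omega$ be nonempty and let $\Lambda$ be a loopless directed
multigraph on $S$ whose valences do not exceed the orders. The unused valences
are the \emph{free places}. Replace $S$ by a single vertex $v$, whose order is
the number of free places. A \emph{lift} of a graph $\Gamma'$ on the new
vertex set is obtained by matching the edge ends at $v$ with the free places
and adding $\Lambda$. Define $\varphi'(\Gamma')$ to be the average of
$\varphi$ over all these matchings. The average of the lifts is $\Lambda$
times a polarization of $\Gamma'$ in $(x_v,y_v)$, so $\varphi'$ is a well
defined linear functional.

Every $\varphi'$-live graph has a $\varphi$-live lift, and every lift of a
disconnected graph is disconnected. Hence if $\varphi$ is a state,
$S\ne\Omega$ and $\varphi'\ne0$, then $\varphi'$ is a state. In that case we
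say that $\varphi'$ arises by \emph{fusing $S$ along $\Lambda$}. \emph{Fusions
inside $B$} are successive fusions that involve only vertices of $B$ and
vertices made from them.

We write $\Gamma/S$ for the graph obtained from $\Gamma$ by deleting the edges
inside $S$ and identifying $S$ to the vertex $v$. We call $\Lambda$
\emph{saturated} if no live graph contains $\Lambda$ together with a further
edge inside $S$.

\begin{lemma}\label{exchange}
If $\Lambda$ is saturated, then $\varphi$ takes the same value on all lifts of
a given graph. If in addition some live graph contains $\Lambda$, then
$\varphi'\ne0$.
\end{lemma}

\begin{proof}
By \eqref{pl1}, transposing two free places changes a lift either by zero or
by a graph that contains $\Lambda$ and a further edge inside $S$. This proves
the first assertion. A live graph $\Gamma$ containing $\Lambda$ is a lift of
$\Gamma/S$, which gives the second.
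\end{proof}

For example, if $j$ is the largest number of edges joining $a$ and $b$ in a
live graph, then both hypotheses hold for $\Lambda=[ab]^j$.

To \emph{split off} at $v$ is to replace two edges $vc$ and $vd$, where
$c\ne d$, by one edge $cd$.

\begin{lemma}\label{split}
Let $\Gamma$ be live for a state, and let $\emptyset\ne S\subsetneq\Omega$.
Then $S$ can be fused so that some graph obtained from $\Gamma/S$ by splitting
off at $v$ zero or more times is live.
\end{lemma}

\begin{proof}
We use induction on the number of edges leaving $S$. Let $\Lambda$ be the part
of $\Gamma$ inside $S$. If all lifts of $\Gamma/S$ have the same value, fuse
along $\Lambda$. Otherwise two lifts that differ by a transposition have
different values. By \eqref{pl1} their difference is a live graph $\Gamma_1$,
and $\Gamma_1/S$ arises from $\Gamma/S$ by splitting off once. Apply the
induction hypothesis to $\Gamma_1$.
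\end{proof}

\begin{lemma}\label{three}
Let $\varphi$ be any nonzero functional and let $T=\{h,a,b\}$ be a set of
three vertices. Let $\rho\le n_h$.
\begin{enumerate}
\item If some live graph has at least $\rho$ edges inside $T$, then some live
graph has at least $\rho$ edges from $h$ to $\{a,b\}$.
\item Suppose that a live graph $\Gamma$ has $\rho$ edges inside $T$ and that
no live graph has more. For nonnegative $i,k,j$ with $i+k+j=\rho$,
$i+j\le n_a$ and $k+j\le n_b$, let $\langle i,k,j\rangle$ be the common value
of $\varphi$ on the lifts of $\Gamma/T$ along $[ha]^i[hb]^k[ab]^j$. Then
$$\langle i,k,j\rangle
=\sum_{m=0}^j(-1)^{j-m}\binom jm\langle i+j-m,\,k+m,\,0\rangle .$$
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a live graph has an edge $ab$ and an edge $hc$ with $c\notin T$.
By \eqref{pl2} there is a live graph with the same number of edges inside $T$
and one fewer edge $ab$. Repeat this until no edge $ab$ remains or all $n_h$
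edges at $h$ lie inside $T$. This proves (1).

In (2) the common value exists by Lemma~\ref{exchange}. If $j\ge1$ then
$i+k<n_h$, so $h$ has a free place. Hence \eqref{pl2} gives
$\langle i,k,j\rangle=\langle i,k+1,j-1\rangle-\langle i+1,k,j-1\rangle$, and
the formula follows by induction on $j$.
\end{proof}

\section{Coherent Sets}

A set of vertices of a state is \emph{coherent} if no live graph has an edge
inside it. Since the orders are positive, the set of all vertices is never
coherent. Given a vertex $h$, the \emph{depth} $\delta(a)$ of another vertex
$a$ is the largest number of edges joining $h$ and $a$ in a live graph.

\begin{lemma}\label{shallow}
Let $h$ be a vertex of a state and let $A$ be a set of other vertices. Suppose
that $2\delta(a)\le n_a\le s<n_h$ for all $a\in A$. Then fusions inside
$A\cup\{h\}$ turn this set into a coherent set having at least $(|A|-s)/2$
vertices of order at most $2s$.
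\end{lemma}

\begin{proof}
We modify $h$ and $A$ step by step, preserving the inequalities
$2\delta(a)\le n_a$ and $2\delta(a)<n_h$. Let $\delta$ be the largest depth in
$A$, and suppose that $\delta>0$.

Assume first that there are distinct $a,b\in A$ such that some live graph has
$\delta$ edges from $h$ to each of them. By Lemma~\ref{three}(1), no live
graph has more than $2\delta$ edges inside $\{h,a,b\}$. In
Lemma~\ref{three}(2) we have $\langle i,k,0\rangle=0$ unless $i=k=\delta$.
Therefore
$$\langle0,0,2\delta\rangle
=\pm\binom{2\delta}{\delta}\langle\delta,\delta,0\rangle\ne0 .$$
So $[ab]^{2\delta}$ is saturated and occurs in a live graph. Fuse $\{a,b\}$
along it. The new vertex has depth $0$, and no other depth increases.

If there is no such pair, choose $a\in A$ of depth $\delta$ and fuse $\{h,a\}$
along $[ha]^\delta$. The new vertex $h'$ has order
$n_h+n_a-2\delta\ge n_h$, and it takes over the role of $h$. Suppose that a
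live graph has at least $j$ edges from $h'$ to $b\in A$, where $j\le\delta$.
There are more than $\delta$ free places at $h$, so by Lemma~\ref{exchange}
some live lift contains $[ha]^\delta[hb]^j$. Thus $j\le\delta(b)$ and
$j<\delta$. So no depth increases, and the largest depth drops.

We continue until all depths are $0$. Then $A\cup\{h\}$ is coherent, by
Lemma~\ref{three}(1) with $\rho=1$. There were at most $s/2$ steps of the
second kind. Vertices of depth $0$ were never fused, so each final vertex of
$A$ is made from one or two of the original ones.
\end{proof}

\section{Walks and a Cubic Bound}\label{walks}

Let $A$ be a set of vertices of a state, all of order at most $s$. A
\emph{walk} on $A$ is a sequence of vertices $h_1,h_2,\dots$ of successive
states, constructed as follows. Let $h_1$ be any vertex of $A$. Suppose that
$h_i$ has been constructed and has order $m_i$. Measure depths from $h_i$.
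\begin{itemize}
\item If $m_i\le s$, choose any unused $a\in A$.
\item If $m_i>s$, choose an unused $a\in A$ with $2\delta(a)>n_a$. If there is
none, the walk \emph{halts} at $h_i$.
\end{itemize}
Fuse $\{h_i,a\}$ along $[h_ia]^{\delta(a)}$ to obtain $h_{i+1}$. We shall only
need $h_i$ for $i<|A|$, so these fusions are legitimate. The vertex $h_i$ is
made from $i$ vertices of $A$, and $1\le m_i\le2s$ by induction. If the walk
halts at $h_i$, then Lemma~\ref{shallow} applies to $h_i$ and the unused
vertices of $A$.

Razmyslov \cite{Ra} and Procesi \cite{P76} proved that in characteristic zero
the invariants of tuples of $N\times N$ matrices under conjugation are
generated by the traces of words of length at most $N^2$. Take multilinear
components. It follows that for $k>N^2$ the function $\tr(X_1\cdots X_k)$ is a
linear combination of products of two or more traces of nonempty words, with
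each $X_j$ occurring once in each product.

\begin{lemma}\label{walk}
If a walk reaches $h_i$, then $i<\tau(s)$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the initial state. Take a live graph for the state containing
$h_i$, and average over its lifts through all the fusions. This gives an
invariant $\Theta$ with $\varphi(\Theta)\ne0$. Let $W_m$ be the dual of the
space of binary forms of degree $m$. We regard $\Theta$ as a multilinear
function of vectors $w_a\in W_{n_a}$ for $a\in\Omega$. If $a_1,\dots,a_i$ are
the vertices used by the walk, then by construction
$$\Theta=\ell(M_i\cdots M_3M_2\,w_{a_1}).$$
Here $M_j\colon W_{m_{j-1}}\to W_{m_j}$ depends linearly and equivariantly on
$w_{a_j}$. The linear form $\ell$ depends multilinearly and equivariantly on
the remaining $w_a$.

Suppose that the value $m$ occurs $k$ times among $m_1,\dots,m_i$. Cutting the
expression at these places gives
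$$\Theta=\ell'(X_1\cdots X_{k-1}w')=\tr(X_1\cdots X_k),
\qquad X_k=w'\otimes\ell' .$$
The $X_j$ are endomorphisms of $W_m$. They depend equivariantly on nonempty
sets of vertices that partition $\Omega$. If $k>(m+1)^2$, then $\Theta$ is a
linear combination of products of two invariants in complementary nonempty
sets of vertices. It is then a combination of disconnected graphs, contrary to
$\varphi(\Theta)\ne0$. Hence $i\le\sum_{m=1}^{2s}(m+1)^2=\tau(s)-1$.
\end{proof}

Let $E(s)$ be the least positive integer $E$ with the following property:
\begin{quote}
In any state, if $B$ is a set of at least $E$ vertices of order at most $s$,
then fusions inside $B$ turn $B$ into a coherent set having at least
$(|B|-E)/2$ vertices of order at most $2s$.
\end{quote}

\begin{corollary}\label{cubic}
The number $E(s)$ exists and is at most $\tau(s)+s$. A state whose orders are
at most $s$ has at most $\min\{E(s),\tau(s)\}$ vertices.
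\end{corollary}

\begin{proof}
If $|B|>\tau(s)$, then a walk on $B$ halts at some $h_i$ with $i<\tau(s)$.
Lemma~\ref{shallow} then turns $B$ into a coherent set with at least
$(|B|-\tau(s)-s)/2$ vertices of order at most $2s$. The second assertion
follows because the set of all vertices cannot become coherent.
\end{proof}

\section{Reduction Modulo a Prime}

We now show that if the edge multiplicities inside a large set of vertices are
always somewhat less than two thirds of the orders, then many edges must leave
that set. This will force a walk to halt early.

\begin{proposition}\label{modp}
Let $t$ be an integer and $p$ a prime with $2t/3<p<t$. Let $J$ be a set of
fewer than $p$ vertices of a state, all of order at least $t$. Suppose that in
every live graph any two vertices of $J$ are joined by fewer than $2(t-p)$
edges. Then in every live graph the number $\mu$ of edges leaving $J$
satisfies
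$$\mu\ge2p\Bigl(|J|-1-\frac{p}{3p-2t}\Bigr)-\sum_{a\in J}n_a .$$
\end{proposition}

\begin{proof}
Put $g=2(t-p)$, so that $0<g<p$ and $p-g=3p-2t$. Let $P$ be the space of
polynomials in $(x_a,y_a)_{a\in J}$ of multidegree $(n_a)_{a\in J}$. The
\emph{weight} of a monomial is its total degree in the $x$'s minus its total
degree in the $y$'s. Let $\sigma_\theta\in\SL_2$ be the substitution
$x_a\mapsto x_a+\theta y_a$, $y_a\mapsto y_a$ for all $a$.

\emph{Step 1: a functional on $P$.} Extend the state $\varphi$ to all
polynomials of multidegree $(n_a)_{a\in\Omega}$ by composing it with the
Reynolds operator. Let $\Gamma$ be a live graph with $\mu$ edges leaving $J$,
and let $\Gamma_0$ be the product of its edges that do not meet $J$. Expanding
the other brackets, we find a monomial $M$ of degree $\mu$ in the variables
outside $J$ such that the functional $\lambda(f)=\varphi(fM\Gamma_0)$ on $P$
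is nonzero. It has two properties.
\begin{enumerate}
\item[(i)] $\lambda$ vanishes on the multiples of $[ab]^g$, for all distinct
$a,b\in J$.
\item[(ii)] If $f$ is a monomial of weight greater than $\mu$, then
$\lambda(\sigma_\theta f)=0$ identically in $\theta$.
\end{enumerate}
For (i), the Reynolds operator sends a multiple of $[ab]^g$ to a combination
of graphs containing $[ab]^g$. For (ii), we have
$\lambda(\sigma_\theta f)=\varphi(f\cdot\sigma_{-\theta}M\cdot\Gamma_0)$, and
every monomial in this product has positive weight.

Scale $\lambda$ so that its values on monomials are integers not all divisible
by $p$, and reduce modulo $p$. Properties (i) and (ii) persist. For the rest
of the proof we work over $\F_p$.

Write $\lambda(i)$ for the value on $\prod x_a^{i_a}y_a^{n_a-i_a}$, where $i$
is a lattice point of the box $0\le i_a\le n_a$. An \emph{$ab$-line} is the
set of lattice points of the box with given $i_a+i_b$ and given coordinates
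outside $\{a,b\}$. By (i), the $g$-th differences of $\lambda$ vanish along
every $ab$-line. Since $g<p$, Newton's formula shows that on such a line
$\lambda$ agrees with a polynomial in $i_a$ over $\F_p$ of degree less than
$g$.

\emph{Step 2: few inner vertices.} Call $a$ \emph{inner} for $i$ if $i_a<p$
and $n_a-i_a<p$. In that case both $i_a$ and $n_a-i_a$ exceed $t-p$. Choose
$i^*$ with $\lambda(i^*)\ne0$ whose set $I$ of inner vertices has the least
possible size. Let $H$ be the set of points that agree with $i^*$ outside $I$.
If $i\in H$ and $\lambda(i)\ne0$, then every vertex of $I$ is inner for $i$.
So
$$F=\sum_{i\in H}\lambda(i)\prod_{a\in I}z_a^{i_a}$$
is a nonzero polynomial of degree less than $p$ in each variable.

Let $a,b\in I$ be distinct, and consider an $ab$-line in $H$ on which
$\lambda$ is not identically zero. The line continues for at least $t-p$ steps
beyond each end of the support of $\lambda$. Hence $\lambda$ has at least $g$
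zeros on it. If the line had at most $p$ points, these zeros would be distinct
modulo $p$, which is impossible for a nonzero polynomial of degree less than
$g$. So the line has more than $p$ points. The support has $0\le i_a<p$, and
so it lies within $p$ consecutive points of the line.

A polynomial of degree at most $p-2$ sums to zero over $\F_p$. Summing along
the line therefore gives
$$\sum_i\lambda(i)\binom{i_a}{l}=0\qquad(0\le l<p-g).$$
Thus $\sum_i\lambda(i)z^{i_a}$ is divisible by $(z-1)^{p-g}$, and the
contribution of this line to $F$ is divisible by $(z_a-z_b)^{p-g}$. It follows
that $(z_a-z_b)^{p-g}$ divides $F$ for all distinct $a,b\in I$. Comparing
degrees in one variable, we obtain $|I|\le1+p/(p-g)$.

\emph{Step 3: the other vertices.} Put $k=|J\setminus I|$. The monomial of
$i^*$ has the form $f\prod_{a\in J\setminus I}\zeta_a^p$, where $f$ is a
monomial and $\zeta_a\in\{x_a,y_a\}$. Keep $f$ fixed and vary the $\zeta_a$.
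Since $x_a^py_b^p-y_a^px_b^p=[ab]^p$ is a multiple of $[ab]^g$, the value of
$\lambda$ depends only on the number $l$ of indices with $\zeta_a=y_a$. Call
it $\lambda_l$. Some $\lambda_l$ is nonzero and $k<p$, so
$$\lambda\Bigl(f\prod_{a\in J\setminus I}(x_a+\theta y_a)^p\Bigr)
=\sum_{l=0}^k\binom kl\lambda_l\,\theta^{pl}\ne0\quad\text{in }\F_p[\theta].$$
The argument of $\lambda$ here is the image under $\sigma_\theta$ of
$(\sigma_{-\theta}f)\prod_{a\in J\setminus I}x_a^p$. All monomials of the
latter have weight at least $2pk-\sum_{a\in J}n_a$. By (ii), this number is at
most $\mu$. Now use the bound on $|I|$.
\end{proof}

\section{Enlarging a Coherent Set}

We need two lemmas. The first is well known; compare \cite{L,DGS}.

\begin{lemma}\label{zerosum}
Let $a_1,\dots,a_u$ be integers in $[1,w]$ and let $b_1,\dots,b_w$ be integers
in $[1,u]$. Then some nonempty subsequence of the $a_i$ has the same sum as
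some subsequence of the $b_j$.
\end{lemma}

\begin{proof}
Let $A_i$ and $B_j$ be the partial sums. By symmetry we may assume that
$A_u\le B_w$. For $0\le i\le u$, let $j(i)\ge0$ be least with
$B_{j(i)}\ge A_i$. The $u+1$ numbers $B_{j(i)}-A_i$ lie in $[0,u-1]$, so two
of them agree. Subtracting gives the result.
\end{proof}

Fix a vertex $h$. Given a graph and a set $S$ of vertices not containing $h$,
let $r(S)$ be the number of edges from $S$ to $h$. Let $e(S)$ be the number of
edges from $S$ to vertices outside $S\cup\{h\}$. For a single vertex we have
$e(a)+r(a)=n_a$.

\begin{lemma}\label{pair}
Let $\psi$ be any functional, let $h,a,b$ be distinct vertices, and let
$0\le g\le e_0$ be integers with
$$n_a\ge2e_0,\qquad n_b\ge2e_0+2g,\qquad n_h\ge n_a+n_b .$$
Suppose that $e(a)\ge e_0$ and $e(b)\ge e_0$ in every live graph, and that
$e(a)+e(b)\le2e_0+g$ in some live graph. Then some live graph has
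$e(\{a,b\})\le2g$ and $e(\{a,b\})\le r(\{a,b\})$.
\end{lemma}

\begin{proof}
Let $\rho$ be the largest number of edges inside $\{h,a,b\}$ in a live graph.
Then $\rho\le n_a+n_b\le n_h$. Put $w=n_a+n_b-\rho$, so that $w\le2e_0+g$. By
Lemma~\ref{three}(1), some live graph $\Gamma$ has $\rho$ edges from $h$ to
$\{a,b\}$. In $\Gamma$ we have $e(a)+e(b)=w$, so $w\ge2e_0$.

Apply Lemma~\ref{three}(2) to $\Gamma$, and put
$$\alpha_m=\langle n_a-m,\ n_b-w+m,\ 0\rangle\qquad(0\le m\le\min\{n_a,w\}).$$
This is the value of $\psi$ on a graph with $e(a)=m$ and $e(b)=w-m$. Hence the
$\alpha_m$ are not all zero, and $\alpha_m=0$ unless $e_0\le m\le e_0+g$. The
polynomial
$$Q(z)=\sum_m(-1)^m\alpha_m\binom zm$$
is therefore nonzero, has degree at most $e_0+g$, and vanishes at
$0,1,\dots,e_0-1$. It has at most $g$ other roots. So $Q(j)\ne0$ for some
integer $j$ with $2e_0-g\le j\le2e_0$. Since $j\le\min\{n_a,w\}$,
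Lemma~\ref{three}(2) gives
$$\langle n_a-j,\ n_b-w,\ j\rangle=(-1)^jQ(j)\ne0 .$$
A corresponding live graph has $e(\{a,b\})=w-j\le2g$ and
$r(\{a,b\})=n_a+n_b-w-j$. The latter is at least $w-j$, because
$n_a+n_b\ge4e_0+2g\ge2w$.
\end{proof}

Put $q=\lceil\sqrt s\,\rceil$ and $\kappa(s)=4s(3q+2)$.

\begin{proposition}\label{enlarge}
In a state, let $C$ be a coherent set having at least $\kappa(s)$ vertices of
order at most $2s$. Let $B$ be a set of vertices of order at most $s$,
disjoint from $C$. Then fusions inside $B\cup C$ turn $B\cup C$ into a
coherent set having at least $(|B|-21s)/2$ vertices of order at most $2s$.
\end{proposition}

\begin{proof}
Let $C_0$ consist of $4s$ vertices of $C$ with the smallest orders. Let $u$ be
the largest order in $C_0$, so that $1\le u\le2s$, and put $L=u+3q$. The empty
graph on $C$ is saturated. Fuse $C$ along it to obtain a vertex $h$ and a
state $\varphi_1$. Then
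$$n_h\ge(\kappa(s)-4s)u=4s(3q+1)u\ge4sL .$$

Call a nonempty set $S\subseteq B$ \emph{admissible} for a graph if
$e(S)\le r(S)$ and one of the following holds:
\begin{itemize}
\item $|S|=1$;
\item $|S|=2$ and $e(S)\le2q$;
\item $|S|\le4$ and $e(S)=0$.
\end{itemize}
Choose a $\varphi_1$-live graph, and a family $\mathcal S$ of at most $L$
disjoint sets admissible for it, so that the \emph{score}
$\sum_{S\in\mathcal S}3^{-e(S)}$ is as large as possible. The family may be
empty.

Use Lemma~\ref{split} to fuse each member of $\mathcal S$ in turn. We obtain a
state $\varphi_2$ and a live graph $\Gamma$. Splitting off at one of the new
vertices increases neither $e(S)$ nor $e(S)-r(S)$ for any $S\in\mathcal S$;
note here that at most one of the two edges removed goes to $h$. So the
members of $\mathcal S$ remain admissible and the score does not decrease.

Conversely, every $\varphi_2$-live graph has a $\varphi_1$-live lift. The lift
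has the same values of $e$ and $r$ on every union of members of $\mathcal S$
and unfused vertices of $B$. Hence no family of at most $L$ disjoint
admissible sets of this kind, in any $\varphi_2$-live graph, has a larger
score than $\mathcal S$ has in $\Gamma$.

From now on we regard each member of $\mathcal S$ also as a vertex $v$ of
$\varphi_2$. Its size is still counted in the original vertices. Let $e_v$ and
$r_v$ be the values of $e(v)$ and $r(v)$ in $\Gamma$, so that
$2e_v\le n_v\le4s$.

\emph{Step 1: fewer than $u$ members have $e_v=0$.} Suppose that $u$ of them
do. In $\Gamma$ all their edges go to $h$, and their orders lie in $[1,4s]$.
By Lemma~\ref{zerosum}, a nonempty collection of them has the same total order
as some $C'\subseteq C_0$. Take a $\varphi_1$-live lift of $\Gamma$. Lift it
further to the original state, sending the edges between this collection and
$h$ to the places of $C'$. The result is live by Lemma~\ref{exchange}. It is
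disconnected because $C'\ne C$. This is a contradiction.

\emph{Step 2: at most $3q$ members have $e_v>0$.} Let $a,b\in\mathcal S$ be
distinct, with $g=e_b-e_a\ge0$. We claim that neither of the following can
occur:
\begin{enumerate}
\item[(a)] $e_a\ge1$ and $g=0$;
\item[(b)] $e_a>2q$ and $g\le q$.
\end{enumerate}
Suppose that one of them does. Then $2g<e_a$. Define
$$\psi(\Gamma')=\varphi_2\Bigl(\Gamma'
\prod_{v\in\mathcal S\setminus\{a,b\}}[hv]^{r_v}\Bigr)$$
on graphs with the correspondingly reduced orders. The reduced order of $h$ is
at least $4sL-4s(L-2)=8s\ge n_a+n_b$. A $\psi$-live graph gives a
$\varphi_2$-live graph in which each $v\in\mathcal S\setminus\{a,b\}$ is
admissible and has $e(v)\le e_v$. Now $3^{1-e_a}>3^{-e_a}+3^{-e_b}$. So in
such a graph none of $a$, $b$ and their union can be admissible with $e<e_a$,
since it could then replace $a$ and $b$ and raise the score.

If $e(a)<e_a$ or $e(b)<e_a$, then that vertex is admissible. Hence
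$e(a)\ge e_a$ and $e(b)\ge e_a$ in every $\psi$-live graph. The graph $\Gamma$
provides a $\psi$-live graph with $e(a)+e(b)=2e_a+g$. By Lemma~\ref{pair},
some $\psi$-live graph has $e(\{a,b\})\le2g<e_a$ and
$e(\{a,b\})\le r(\{a,b\})$. In case (a), both $a$ and $b$ have size at most
$2$, and their union has $e=0$. In case (b), both have size $1$, and their
union has $e\le2q$. In either case the union is admissible. This contradiction
proves the claim.

By (a), at most $2q$ members have $1\le e_v\le2q$. The members with $e_v>2q$
have size $1$, so they satisfy $e_v\le s\le q^2$. By (b) their values $e_v$
differ by more than $q$, so there are at most $q$ of them.

\emph{Step 3: absorbing $\mathcal S$.} Steps 1 and 2 show that
$|\mathcal S|<L$. Put $T=\{h\}\cup\mathcal S$ and
$\Lambda=\prod_{v\in\mathcal S}[hv]^{r_v}$. This leaves at least $4s$ free
places at $h$. No live graph contains $\Lambda$ and a further edge $hv$ with
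$v\in\mathcal S$, since its score would be larger. So in a live graph
containing $\Lambda$, some edge at $h$ leaves $T$. If such a graph had an edge
between two members of $\mathcal S$, then \eqref{pl2} would give a live graph
of the kind just excluded. Thus $\Lambda$ is saturated. Fuse $T$ along
$\Lambda$ to obtain a vertex $h'$ of order at least $4s$.

Let $A$ be the set of vertices of $B$ that lie in no member of $\mathcal S$.
Then $|A|\ge|B|-4L\ge|B|-20s$. Suppose that a live graph has at least $n_a/2$
edges from $h'$ to some $a\in A$. There are at most $s$ of these edges. By
Lemma~\ref{exchange}, there is a $\varphi_2$-live lift in which they all end
at $h$. In this lift $\{a\}$ is admissible, and adjoining it to $\mathcal S$
raises the score. This is impossible, since $|\mathcal S|<L$. Hence the depths
measured from $h'$ satisfy $2\delta(a)<n_a$ for all $a\in A$.
Lemma~\ref{shallow} now completes the proof.
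\end{proof}

\section{Proof of the Main Theorem}

We use one fact from number theory: for all large $x$, the interval
$[x,x+x^{3/4}]$ contains a prime \cite{I}. All implied constants below are
absolute.

\begin{proposition}\label{recursion}
Put $\eta=\lceil s^{9/10}\rceil$ and $s'=\lceil2s/3\rceil+10\eta$. For all
sufficiently large $s$,
$$E(s)\le2E(s')+O(s^{8/5}).$$
\end{proposition}

\begin{proof}
We take $s$ large, so that in particular $s'<s$. Put
\begin{gather*}
N_1=E(s')+2\kappa(s),\qquad N_2=2\kappa(s)+2s,\\
N=2N_1+\lceil s/\eta\rceil N_2+21s .
\end{gather*}
Since $\kappa(s)=O(s^{3/2})$, we have $N=2E(s')+O(s^{8/5})$. We show that
$E(s)\le N$.

Let $B$ be a set of at least $N$ vertices of order at most $s$ in a state.
Call a vertex of $B$ \emph{small} if its order is at most $s'$, and
\emph{large} otherwise. As long as there are fewer than $N_1$ small vertices,
fuse two large vertices into a small one if this is possible. We perform at
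most $N_1$ such fusions. In each of the two resulting cases we construct a
coherent set $C$ having at least $\kappa(s)$ vertices of order at most $2s$.

\emph{Case 1: there are at least $N_1$ small vertices.} Choose $N_1$ of them.
By the definition of $E(s')$, they can be fused into such a set $C$.

\emph{Case 2: there are fewer than $N_1$ small vertices.} Then no two large
vertices can be fused into a small one, and at least
$\lceil s/\eta\rceil N_2$ vertices are large. So there is a set $A$ of $N_2$
large vertices whose orders lie in an interval $[t,t+\eta]$, where $t$ is an
integer with $s'<t\le s$. Choose a prime $p$ with
$$2t/3+\eta\le p\le2t/3+2\eta .$$
For large $s$ we have $q<p<t$, where $q=\lceil\sqrt s\,\rceil$ as before.

Let $a,b\in A$ be distinct, and let $j$ be the largest number of edges joining
them in a live graph. Fusing them along $[ab]^j$ would give a large vertex.
Hence $2(t+\eta)-2j>s'\ge2t/3+10\eta$, and so
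$$j<2t/3-4\eta\le2(t-p).$$
Thus Proposition~\ref{modp} applies to every $J\subseteq A$ with $|J|=q$. In
every live graph, the number of edges leaving $J$ is at least
$$2p\Bigl(q-1-\frac p{3\eta}\Bigr)-q(t+\eta)
\ge\frac{qt}3-2s\Bigl(1+\frac s\eta\Bigr)
\ge\frac29s^{3/2}-4s^{11/10}.$$
For large $s$ this exceeds $2s$.

Now take a walk on $A$. If it reached $h_q$, then lifting a live graph would
give a live graph with at most $2s$ edges leaving a set of $q$ vertices of
$A$. So the walk halts before $h_q$. By Lemma~\ref{shallow}, $A$ can be fused
into a coherent set $C$ having at least $(N_2-q-s)/2\ge\kappa(s)$ vertices of
order at most $2s$.

In both cases, the part of $B$ outside $C$ now consists of at least
$|B|-2N_1-N_2$ vertices, all of order at most $s$. Here $|B|$ is the original
cardinality. Proposition~\ref{enlarge} turns the whole of $B$ into a coherent
set having at least $(|B|-N)/2$ vertices of order at most $2s$.
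\end{proof}

\begin{corollary}\label{growth}
$E(n)=O(n^\gamma)$.
\end{corollary}

\begin{proof}
Choose $s_*$ so that for all $s\ge s_*$, Proposition~\ref{recursion} holds and
$$s'\le\tfrac23s\,(1+32s^{-1/10})\le\tfrac34s .$$
By Corollary~\ref{cubic}, $E(s)$ is bounded for $s<s_*$. For $n\ge s_*$, put
$s_0=n$ and $s_{i+1}=s_i'$, and stop at the first $l$ with $s_l<s_*$. For each
$\varepsilon>0$ we have
$\sum_{i<l}s_i^{-\varepsilon}\le\sum_{j\ge0}(3/4)^{j\varepsilon}$, which is
independent of $n$. Taking $\varepsilon=1/10$ gives $s_i=O((2/3)^in)$ for
$i\le l$. Equivalently, $2^i=O((n/s_i)^\gamma)$. Since $\gamma>8/5$, it
follows that
$$E(n)\le2^lE(s_l)+O\Bigl(\sum_{i<l}2^is_i^{8/5}\Bigr)
=O\Bigl(n^\gamma+n^\gamma\sum_{i<l}s_i^{8/5-\gamma}\Bigr)=O(n^\gamma).$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Under Roberts's isomorphism the $f_D$ correspond, up to nonzero scalars, to
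the bracket monomials of the symbolic method, and these span the covariants
\cite{GY}, \cite[Ch.~15]{P}. So the $f_D$ span $R^\Delta$ over $K$. If $D$ is
disconnected, then $f_D$ is the product of the constants of its components. By
Corollary~\ref{growth} and induction on the degree, it now suffices to prove
the following. If
$$\deg D+\ord D>\min\{E(n),\tau(n)\},$$
then $f_D$ is a linear combination of constants of disconnected diagrams with
the same labelled vertices.

Give each vertex $a$ of $D$ the order $n_{\beta(a)}$. Join each unused valence
to a new vertex of order $1$. This produces a graph $\Gamma$ with
$\deg D+\ord D$ vertices, all of order at most $n$. By Corollary~\ref{cubic},
there is no state on this vertex set. So every functional that vanishes on the
disconnected graphs is zero, and $\Gamma$ is a rational linear combination of
disconnected graphs.

In this identity substitute $(x_a,y_a)=(z_a,1)$ at the old vertices and
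$(1,0)$ at the new ones. An edge between old vertices becomes $z_a-z_b$, an
edge between an old and a new vertex becomes $\pm1$, and an edge between new
vertices becomes $0$. In a term that survives, every component contains an old
vertex. Deleting the new vertices therefore leaves a disconnected diagram.
Applying the linear map that defines $f_D$ gives the required expression.
\end{proof}

\section{The Optimal Exponent}

Any degree bound must grow at least linearly in $n$, as the following standard
example shows. Take two binary forms of degrees $n$ and $n-1$, where $n\ge2$.
An invariant of bidegree $(i,j)$ that is nonzero at $(x^n,y^{n-1})$ satisfies
$in=j(n-1)$. The resultant is nonzero at this point. So some generator has
degree at least $2n-1$, and the optimal exponent lies between $1$ and
$\gamma$. We have not determined it. We have also made no attempt to optimize
$c_0$, and the value supplied by our proof is very large.

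The exponent $\gamma$ comes from the ratio $2/3$ in Proposition~\ref{modp},
and there is an obstruction to lowering this ratio. The form
$x^{3k}+x^ky^{2k}$ has no root of multiplicity greater than half its degree.
Its two terms have weights $3k$ and $-k$, so all of its quadratic covariants
of order less than $2k$ vanish. This suggests that a smaller exponent will
require the simultaneous analysis of fusions of three or more vertices.

\end{document}
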